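\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The penultimate cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct 3-connected Hamiltonian graphs on $n$ vertices in which every cycle
but one misses more than $\sqrt{n/6}-3$ vertices, disproving a conjecture of
Gir\~ao, Kittipassorn and Narayanan and a conjecture of Thomassen.
\end{abstract}

\section{Introduction and results}

A graph is uniquely Hamiltonian if it has exactly one Hamiltonian cycle (all our
graphs are finite and simple). Smith proved in 1946 that no cubic graph has this
property \cite{Tu}, and Thomason extended this in 1978 to graphs whose degrees
are all odd \cite{Tho}. On the other hand, Entringer and Swart found uniquely
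Hamiltonian graphs of minimum degree 3 in 1980 \cite{ES}, and Fleischner found
ones of minimum degree 4 in 2014 \cite{Fl}; see Goedgebeur, Meersman and
Zamfirescu \cite{GMZ} for an overview. So minimum degree 3 does not force a
second Hamiltonian cycle, but it does force a second long cycle. Gir\~ao,
Kittipassorn and Narayanan showed in 2019 that if a graph on $n$ vertices with
minimum degree at least 3 has a Hamiltonian cycle, then it has another cycle of
length $n-O(n^{4/5})$ \cite{GKN}. They conjectured that it even has another
cycle of length at least $n-K$, where $K$ is an absolute constant; for recent
work on this conjecture see Wang, Yang, Yu and Zheng \cite{WYYZ}. We show that
the conjecture is false.

\begin{thm}\label{main}
Let $k\ge 2$ and $n\ge(2k+1)(3k+10)$. There is a 3-connected uniquely
Hamiltonian graph on $n$ vertices whose second longest cycle has length $n-k$.
\end{thm}

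Since $(2k+1)(3k+10)\le 6(k+2)^2$, we may take $k=\lfloor\sqrt{n/6}\rfloor-2$
whenever $n\ge 96$. Hence the error term in the theorem of \cite{GKN} has to be
polynomial, with exponent at least $1/2$. We do not know whether $1/2$ is the
true exponent.

\begin{cor}
For every $n\ge 96$ there is a 3-connected Hamiltonian graph on $n$ vertices in
which all cycles but one are shorter than $n-\sqrt{n/6}+3$.
\end{cor}

The case $k=2$ already settles two further problems. Royle asked whether there is
a uniquely Hamiltonian graph of order $n$ and minimum degree 3 without a cycle of
length $n-1$. By a computer search there is none for $n\le 18$ (see \cite{GMZ}
for the question and the search). Our graphs have minimum degree 3, so there is
one for every $n\ge 80$. Graphs without nearly spanning cycles, but with no
restriction on the number of Hamiltonian cycles, are studied by Zhan \cite{Zh}.

Thomassen conjectured in 1996 that every Hamiltonian graph $G$ of minimum degree
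at least 3 has an edge $e$ such that the graphs $G-e$ and $G/e$, obtained by
deleting and by contracting $e$, are both Hamiltonian \cite{Th}. This is also
false.

\begin{cor}
For every $n\ge 80$ there is a 3-connected Hamiltonian graph $G$ on $n$ vertices
with no edge $e$ such that both $G-e$ and $G/e$ are Hamiltonian.
\end{cor}

\begin{proof}
Take $G$ from Theorem~\ref{main} with $k=2$, and let $C$ be its Hamiltonian
cycle. If $G-e$ is Hamiltonian, then $e$ is not on $C$. A Hamiltonian cycle of
$G/e$ would give either a Hamiltonian cycle of $G$ through $e$ or a cycle of
length $n-1$ in $G$, and neither exists.
\end{proof}

The proof of Theorem~\ref{main} resembles an argument used for hypohamiltonian
graphs, that is, non-Hamiltonian graphs whose vertex-deleted subgraphs are all
Hamiltonian. If $w$ is a vertex of such a graph $F$, then every path of $F-w$
between two neighbours of $w$ misses a vertex. So if copies of $F-w$ are inserted
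in place of the vertices of a cubic graph, a cycle loses a vertex in each copy it
crosses. This is the method by which the planar hypohamiltonian graph of Wiener
and Araya \cite{WA} gives graphs whose longest cycles and paths avoid prescribed
vertices; see T.~Zamfirescu \cite{Za} for early constructions of this kind and
Tsai \cite{Ts} for a recent account. We use a variant of the vertex-deleted Petersen graph
that can be crossed in one way without loss and in another way only with a
loss. We then arrange the copies so that a second long cycle has to cross $k$ of
them in the costly way. Pieces with three terminals and a unique spanning path,
some derived from the Petersen graph, were used earlier by Fleischner \cite{Fl}
and by Brinkmann and De Pauw \cite{BD}. The additional property we need is
Lemma~\ref{small}(a): the path remains unique when only three prescribed vertices
have to be visited.

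\section{The construction}

Let $H$ consist of the path $v_1v_2\dots v_{12}$ and the five chords
\[
v_1v_9,\quad v_2v_6,\quad v_3v_8,\quad v_5v_{12},\quad v_6v_{10}.
\]
We call $v_4$, $v_7$ and $v_{11}$ the \emph{marked} vertices. They have degree 2
and are shaded in the picture.

\begin{center}
\begin{tikzpicture}[x=1.1cm,
  vx/.style={circle,draw,inner sep=0pt,minimum size=6mm,font=\small}]
\foreach \i in {1,2,3,5,6,8,9,10,12} \node[vx] (v\i) at (\i,0) {\i};
\foreach \i in {4,7,11} \node[vx,fill=black!25] (v\i) at (\i,0) {\i};
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)--(v10)--(v11)--(v12);
\draw (v1) to[bend left=40] (v9);
\draw (v3) to[bend left=35] (v8);
\draw (v2) to[bend right=40] (v6);
\draw (v6) to[bend right=35] (v10);
\draw (v5) to[bend right=45] (v12);
\end{tikzpicture}
\end{center}

If we delete the edge $v_5v_6$ and contract the path $v_4v_5v_{12}v_{11}$ to a
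vertex $x$, we get the hexagon $v_2v_3v_8v_9v_{10}v_6$ with its opposite vertices
joined through $v_1$, $x$ and $v_7$. This is the Petersen graph minus a vertex
$w$, where the neighbours of $w$ are $v_1$, $x$ and $v_7$.

\begin{lem}\label{small}
{\rm(a)} The only path of $H$ from $v_1$ to $v_{12}$ that contains all three
marked vertices is $v_1v_2\dots v_{12}$.

{\rm(b)} No Hamiltonian path of $H$ joins $v_1$ to a marked vertex.
\end{lem}

\begin{proof}
(a) Such a path $P$ contains both edges at each marked vertex. So it ends with
$v_{10}v_{11}v_{12}$ and avoids the edge $v_5v_{12}$. Hence it contains $v_5v_6$,
and with it the subpath $v_3v_4\dots v_8$. Now $v_6$ has two edges on $P$, so
$v_{10}$ is preceded by $v_9$. The edge $v_1v_9$ would complete $P$ without
$v_4$, so $v_9$ is preceded by $v_8$. As $v_8$ and $v_6$ have no further edges on
$P$, the path begins with $v_1v_2v_3$.

(b) Suppose that $P$ is such a path. It contains both edges at $v_{12}$. If it
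does not contain $v_5v_6$, then it contains the subpath $v_4v_5v_{12}v_{11}$.
Contracting this subpath and adding $w$ gives a Hamiltonian cycle of the Petersen
graph, which is impossible. If $P$ contains $v_5v_6$, then it avoids $v_4v_5$, so
its last edge is $v_3v_4$. Then $v_7$ is an inner vertex, so $P$ contains
$v_6v_7$ and avoids $v_2v_6$. This forces $P=v_1v_2v_3v_4$, a contradiction.
\end{proof}

Fix $k\ge2$. A \emph{piece} is a subdivision of $H$ in which each marked vertex
is replaced by a path on at least $k$ vertices. We call these three paths the
\emph{long paths} of the piece. The Hamiltonian path of the piece that comes from
$v_1v_2\dots v_{12}$ is its \emph{spine}.

\begin{lem}\label{piece}
Let $P$ be a path in a piece $B$.

{\rm(a)} If $P$ joins $v_1$ to $v_{12}$, then it is the spine or it misses at
least $k$ vertices of $B$.

{\rm(b)} If $P$ joins $v_1$ to a vertex of a long path, then it misses at least
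one vertex of $B$.
\end{lem}

\begin{proof}
The vertices of the long paths have degree 2 in $B$. In (a) none of them is an
end of $P$, so each long path is either a subpath of $P$ or disjoint from it. If
all three are subpaths, then $P$ is the spine by Lemma~\ref{small}(a).

In (b), suppose that $P$ is Hamiltonian. If it avoided an edge of a long path,
then both ends of that edge would be ends of $P$, although one end of $P$ is
$v_1$. So the long paths are subpaths of $P$, and contracting them contradicts
Lemma~\ref{small}(b).
\end{proof}

We now define the graph $G$. Take a complete graph on $2k+1$ vertices
$z_{-k},\dots,z_k$, called \emph{hubs}, and $2k+1$ disjoint pieces
$B_{-k},\dots,B_k$. Each piece $B_i$ is attached to three distinct hubs
$p_i,q_i,r_i$: join $p_i$ to the vertex $v_1$ of $B_i$, join $q_i$ to its vertex
$v_{12}$, and join $r_i$ to all vertices of its long paths. These hubs are chosen
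as follows.
\[
\begin{array}{l|ccc}
 & p_i & q_i & r_i\\ \hline
i=0 & z_1 & z_{-1} & z_0\\
i=\pm j,\ \ 1\le j\le k-1 & z_{\pm(j+1)} & z_{\pm(j-1)} & z_{\pm j}\\
i=\pm k & z_{\pm k} & z_{\pm(k-1)} & z_0
\end{array}
\]
If every long path has exactly $k$ vertices, then $G$ has $(2k+1)(3k+10)$
vertices. Lengthening one long path gives any larger order $n$.

The pairs $p_iq_i$ are exactly the edges of the cycle
\[
z_{-k}\,z_{-k+2}\dots z_{k-2}\,z_k\,z_{k-1}\,z_{k-3}\dots z_{-k+1}\,z_{-k}.
\]
Replacing each edge $p_iq_i$ by the route along the spine of $B_i$, we get a
Hamiltonian cycle $C$ of $G$. Theorem~\ref{main} follows from the next three
claims.

\begin{clm}
Every cycle of $G$ other than $C$ misses at least $k$ vertices.
\end{clm}

\begin{proof}
Let $D$ be a cycle that misses fewer than $k$ vertices. We begin with the usual
counting argument for toughness \cite{Ch}. Since $D$ meets every piece, at least
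two of its edges go from each piece to the hubs. There are as many hubs as
pieces, and each hub lies on at most two edges of $D$. So exactly two edges of
$D$ leave each piece, and each hub lies on two of these edges. In particular, $D$
meets each piece in a single path. The two edges leaving a piece end at different
hubs, as otherwise $D$ would meet no other piece. We say that the piece
\emph{uses} these two hubs. Thus every hub is used by exactly two pieces. Call
$B_i$ \emph{costly} if it uses $p_i$ and $r_i$. By Lemma~\ref{piece}(b), $D$
misses a vertex of every costly piece.

Suppose that $B_k$ uses $r_k=z_0$. We show for $i=k,k-1,\dots,1$ that
\begin{equation}\label{chain}
B_i \text{ is costly and } B_{i-1} \text{ uses } z_i .
\end{equation}
The only pieces attached to $z_k$ are $B_k$ and $B_{k-1}$, so both use it. Since
$z_k=p_k$, this proves \eqref{chain} for $i=k$. Now let $1\le i<k$ and assume
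\eqref{chain} for $i+1$. The only pieces attached to $z_i$ are $B_{i+1}$, $B_i$
and $B_{i-1}$. The first of them is costly, so it does not use $q_{i+1}=z_i$, and
therefore the other two do. Hence $B_i$ uses both $z_{i+1}=p_i$ and $z_i=r_i$,
and \eqref{chain} holds for $i$. We have found $k$ costly pieces, contrary to the
choice of $D$. So $B_k$ does not use $z_0$. By the same argument with negative
indices, neither does $B_{-k}$. Thus $B_i$ uses $p_i$ and $q_i$ for $i=\pm k$.

For $-k\le i<k$ let $S_i$ consist of the hubs $z_j$ and the vertices of the
pieces $B_j$ with $j\le i$. At least two edges of $D$ leave $S_i$. We know that
$D$ has no edge between two hubs and no edge from $z_0$ to $B_k$ or $B_{-k}$.
Only two other edges of $G$ leave $S_i$: the edge from $B_i$ to $z_{i+1}$ and the
edge from $z_i$ to $B_{i+1}$. So both lie on $D$. It follows that for $|i|<k$ the
piece $B_i$ uses $z_{i-1}$ and $z_{i+1}$, which are $p_i$ and $q_i$ in some
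order.

Hence $D$ crosses every piece by a path between $v_1$ and $v_{12}$. By
Lemma~\ref{piece}(a) all these paths are spines, so $D=C$.
\end{proof}

\begin{clm}
$G$ has a cycle of length $n-k$.
\end{clm}

\begin{proof}
The path $v_1v_2v_3v_4v_5v_{12}v_{11}v_{10}v_9v_8v_7$ of $H$ gives a route from
$p_i$ to $r_i$ through all vertices of $B_i$ except $v_6$. These routes for
$i=k,k-1,\dots,1$ form a path
\[
z_0,\ B_k,\ z_k,\ B_{k-1},\ z_{k-1},\ \dots,\ B_1,\ z_1 .
\]
The inner vertices of one of the two arcs of $C$ between $z_0$ and $z_1$ are
$z_2,\dots,z_k$ and the vertices of $B_1,\dots,B_k$. Replacing this arc by the
path above, we lose exactly $k$ vertices.
\end{proof}

\begin{clm}
$G$ is 3-connected and has minimum degree 3.
\end{clm}

\begin{proof}
The vertices of the long paths have degree 3, so only the connectivity needs
proof. Let $S$ be a set of at most two vertices. The hubs outside $S$ form a
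nonempty clique, so it is enough to connect each vertex $v\notin S$ of a piece
$B_i$ to a hub in $G-S$. Let $R$ be the path from $p_i$ to $q_i$ along the spine
of $B_i$, and let $I$ be the component of $R-S$ containing $v$. We are done if
$I$ contains $p_i$ or $q_i$. Otherwise $S$ consists of the two neighbours of $I$
on $R$. Then $r_i\notin S$, so we are also done if $I$ meets a long path.

In the remaining case $I$ lies in one of the sets $\{v_1,v_2,v_3\}$,
$\{v_5,v_6\}$, $\{v_8,v_9,v_{10}\}$, $\{v_{12}\}$, and the other three sets are
disjoint from $S$. Every unmarked vertex of $H$ is on a chord, and every chord
joins two different sets of this list. So $v$ has a neighbour on $R$ outside
$I\cup S$. Following $R$ from this neighbour away from $I$, we reach $p_i$ or
$q_i$ without meeting $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} G. Brinkmann and M. De Pauw, Uniquely hamiltonian graphs for many
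sets of degrees, \emph{Discrete Math. Theor. Comput. Sci.} 26:3 (2024), \#7.

\bibitem{Ch} V. Chv\'atal, Tough graphs and Hamiltonian circuits,
\emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{ES} R. C. Entringer and H. Swart, Spanning cycles of nearly cubic
graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 303--309.

\bibitem{Fl} H. Fleischner, Uniquely Hamiltonian graphs of minimum degree 4,
\emph{J. Graph Theory} 75 (2014), 167--177.

\bibitem{GKN} A. Gir\~ao, T. Kittipassorn and B. Narayanan, Long cycles in
Hamiltonian graphs, \emph{Israel J. Math.} 229 (2019), 269--285.

\bibitem{GMZ} J. Goedgebeur, B. Meersman and C. T. Zamfirescu, Graphs with few
hamiltonian cycles, \emph{Math. Comp.} 89 (2020), 965--991.

\bibitem{Tho} A. G. Thomason, Hamiltonian cycles and uniquely edge colourable
graphs, \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{Th} C. Thomassen, On the number of Hamiltonian cycles in bipartite
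graphs, \emph{Combin. Probab. Comput.} 5 (1996), 437--442.

\bibitem{Ts} C.-C. Tsai, Small planar hypohamiltonian graphs, arXiv:2403.18384
(2024).

\bibitem{Tu} W. T. Tutte, On Hamiltonian circuits, \emph{J. London Math. Soc.}
21 (1946), 98--101.

\bibitem{WYYZ} X. Wang, J. Yang, G. Yu and R. Zheng, A note on long nontrivial
cycle in Hamiltonian graphs, arXiv:2607.01738 (2026).

\bibitem{WA} G. Wiener and M. Araya, The ultimate question, arXiv:0904.3012
(2009).

\bibitem{Za} T. Zamfirescu, On longest paths and circuits in graphs,
\emph{Math. Scand.} 38 (1976), 211--239.

\bibitem{Zh} X. Zhan, Hamiltonian graphs with prescribed minimum degree and no
near-spanning cycles, arXiv:2609.05468 (2026).

\end{thebibliography}

\end{document}
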